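\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Tight cycles in dense hypergraphs without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Cooley and Mycroft proved that a large $k$-uniform hypergraph on $n$ vertices with edge density at least $\alpha+\delta$ has a tight cycle of each length up to $\alpha n$ that is divisible by $k$. Their proof uses strong hypergraph regularity. We give a short, elementary and self-contained proof. It finds a long path greedily along a random ordering of the vertices, and closes it through a bounded number of further vertices. The same proof applies when density is measured relative to the shadow of the hypergraph.
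\end{abstract}

\maketitle

\section{Introduction}

Long tight cycles in dense hypergraphs are often found by the regularity method: one finds a large connected matching in a reduced hypergraph and then converts it into a cycle. The conversion rests on regularity, counting and extension lemmas for hypergraphs, each of which has a long proof. In this paper we show that the hypergraph Erd\H{o}s--Gallai theorem needs none of them. We first state the theorem, and then describe the proof and the sources of its ideas.

\subsection{Long cycles in graphs and hypergraphs}

Erd\H{o}s and Gallai~\cite{EG} showed that an $n$-vertex graph with more than $(\ell-1)(n-1)/2$ edges has a cycle of length at least $\ell$, for each $\ell\ge3$. In a $k$-uniform hypergraph, or \emph{$k$-graph}, a \emph{tight cycle of length $\ell$} is a cyclic sequence of $\ell$ distinct vertices in which any $k$ consecutive vertices form an edge. (For $\ell=k$ this is a single edge.) Allen, B\"ottcher, Cooley and Mycroft obtained the following extension of the Erd\H{o}s--Gallai Theorem.

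\begin{theorem}[{\cite[Theorem~1]{ABCM}}]\label{thm:main}
Given $k\ge3$ and $\delta>0$, there exists $n_*$ with the following property. Let $n\ge n_*$ and $\alpha\in[0,1]$, and let $G$ be an $n$-vertex $k$-graph with $e(G)\ge(\alpha+\delta)\binom nk$. Then $G$ has a tight cycle of length $\ell$ for each positive multiple $\ell$ of $k$ with $\ell\le\alpha n$.
\end{theorem}

They deduced it from their Regular Slice Lemma and Cycle Embedding Lemma, together with a matching bound proved by compression. We are not aware of another proof. Lang and Sanhueza-Matamala~\cite{LS} have developed a general regularity-free method for spanning cycles, based on blow-ups, which we do not use.

For tight paths more is now known. The \emph{shadow} $\partial G$ is the family of $(k-1)$-sets that lie in an edge of $G$. Mubayi and Verstra\"ete~\cite{MV} present a proof, found by GPT-6 Astra, of Kalai's conjecture: if $e(G)>\frac{t-1}{k}|\partial G|$, then $G$ contains every tight tree with $t$ edges, and in particular the tight path. This result does not provide cycles. We prove Theorem~\ref{thm:main} in the following stronger form, which is an approximate counterpart for cycles.

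\begin{theorem}\label{thm:shadow}
Given $k\ge3$ and $\delta>0$, there exists $n_0$ with the following property. Let $n\ge n_0$, let $\ell$ be a positive multiple of $k$, and let $G$ be an $n$-vertex $k$-graph with
\[e(G)\ge\frac{\ell+\delta n}{k}\,|\partial G|>0\,.\]
Then $G$ has a tight cycle of length $\ell$.
\end{theorem}

\subsection{Paths and expanders}

The proof has three steps. We pass to an expander with almost the same ratio of edges to shadow. We set aside at most $\sqrt n$ vertices through which any two edges of the expander can be joined by a path of one fixed length. Finally, we find a long path in what remains, shorten it to the length we need, and join its ends. Cycles of bounded length come from a classical theorem of Erd\H{o}s~\cite{Erdos}.

The argument for the long path is the path case of~\cite{MV}, recast as a random greedy process; the bijection that drives it is the rotation used there. That method has precursors in work of Perles and of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV}. Frederickson~\cite{Fred} has given a probabilistic account of it and extended it to hypergraphs with ordered edges.

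Treating edges as points of a product set, passing to an expander, and expanding one coordinate at a time are ideas of Sudakov and Tomon~\cite{ST}, developed further by Letzter~\cite{Letzter}. Our lines and our relation $\to$ are their blocks and $\sigma$-neighbours. We obtain the expander as a minimal set satisfying a density inequality, in the manner of Mader~\cite{Mader} and of Koml\'os and Szemer\'edi~\cite{KS}. We also use robust neighbourhoods as in~\cite{KOT}, connections of fixed length as in~\cite{RRRSS}, and a reservoir as in~\cite{RRS}. What we add is the way these ideas are combined, and a short proof that in a dense expander \emph{all} pairs of edges can be joined by paths of \emph{exactly} the same length. This is what gives every cycle length. All the lemmas we use are proved here.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tools} states four lemmas. In Section~\ref{sec:EG} we deduce both theorems from them. The three main lemmas are proved in Sections~\ref{sec:path} and~\ref{sec:connect}, and Section~\ref{sec:remarks} contains some remarks. The appendix recalls the proof of the fourth lemma, which is Erd\H{o}s's theorem.

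\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a $k$-graph on a set $V$ of $n$ vertices. We call the elements of $V^k$ \emph{points}, and we read the indices of coordinates modulo $k$. The \emph{$i$-line} through a point $x$ consists of the $n$ points that agree with $x$ in every coordinate except possibly the $i$th. A \emph{line} is an $i$-line for some $i$. For $A\subseteq V^k$, let $s(A)$ be the number of lines that meet $A$. Each point lies on $k$ lines, so
\begin{equation}\label{eq:lines}
k|A|\le n\,s(A)\,.
\end{equation}
Let $\Omega\subseteq V^k$ be the set of all orderings of edges of $G$. Then
\begin{equation}\label{eq:omega}
|\Omega|=k!\,e(G)\qquad\text{and}\qquad s(\Omega)=k\cdot(k-1)!\,|\partial G|=k!\,|\partial G|\,.
\end{equation}

For $x,y\in\Omega$ we write $x\to y$ if
\[(y_1,\dots,y_i,x_{i+1},\dots,x_k)\in\Omega\qquad\text{for each }0\le i\le k\,.\]
In other words, we stay in $\Omega$ when we turn $x$ into $y$ by replacing coordinates $1,\dots,k$ in that order. A \emph{chain} is a sequence $x^1\to\dots\to x^m$ of points of $\Omega$ whose $km$ coordinates are all distinct. It is \emph{closed} if also $x^m\to x^1$. Writing out the coordinates of a closed chain of $m$ points, in order, gives a tight cycle of length $km$ in $G$.

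\section{Chains and expanders}\label{sec:tools}

Our first lemma supplies the long path.

\begin{lemma}[Path Lemma]\label{lem:path}
Every non-empty $A\subseteq\Omega$ contains a chain of at least $|A|/s(A)$ points.
\end{lemma}

To close the path we need the following form of connectivity.

\begin{definition}
A non-empty set $A\subseteq\Omega$ is a \emph{$\gamma$-expander} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{exp:deg} each line that meets $A$ contains at least $\gamma n$ points of $A$, and
\item\label{exp:cut} if $Y,Z\subseteq A$ and no line meets both $Y$ and $Z$, then $|A\setminus(Y\cup Z)|\ge\gamma|Y||Z|/n^k$.
\end{enumerate}
\end{definition}

Start at a point $b$ of a $\gamma$-expander $A$, and choose coordinates $k,k-1,\dots,1$ afresh in that order, always staying in $A$. By~\ref{exp:deg} there are at least $\gamma n$ options each time, so
\begin{equation}\label{eq:large}
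|A|\ge\big|\{x\in A: x\to b\}\big|\ge(\gamma n)^k\,.
\end{equation}

The next two lemmas say that expanders can be found at little cost, and that any two of their points can be joined through a small set of vertices.

\begin{lemma}[Expander Lemma]\label{lem:exp}
Let $m,\gamma>0$. If $|\Omega|\ge(m+2\gamma n)s(\Omega)>0$, then there is a $\gamma$-expander $A\subseteq\Omega$ with $|A|>(m+\gamma n)s(A)$.
\end{lemma}

\begin{lemma}[Connecting Lemma]\label{lem:connect}
For each $k\ge3$ and $0<\gamma\le1$ there is a positive integer $r$ such that the following holds when $n$ is large in terms of $k$ and $\gamma$. Every $\gamma$-expander $A$ has a set $R\subseteq V$ with $|R|\le\sqrt n$ such that, for all $a,b\in A$ (possibly equal), some chain $y^1,\dots,y^r$ with all its coordinates in $R$ satisfies $a\to y^1$ and $y^r\to b$.
\end{lemma}

The last lemma is needed only for cycles of bounded length.

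\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:box}
Let $k,r\ge1$ be integers, let $\rho>0$, and let $n$ be large in terms of these. Every subset of $V^k$ of size at least $\rho n^k$ contains a product $T_1\times\dots\times T_k$ with $|T_1|=\dots=|T_k|=r$.
\end{lemma}

\section{The hypergraph Erd\H{o}s--Gallai Theorem}\label{sec:EG}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
We may assume $\delta\le1$. Put $\gamma=\delta/(2k)$, let $r$ be given by Lemma~\ref{lem:connect}, and let $n$ be large in terms of $k$ and $\gamma$. Put $m=\ell/k$. We must find a closed chain of $m$ points. By~\eqref{eq:omega} our hypothesis reads $|\Omega|\ge(m+2\gamma n)s(\Omega)>0$, so Lemma~\ref{lem:exp} gives a $\gamma$-expander $A$ with
\[|A|>(m+\gamma n)s(A)\,.\]

Suppose first that $m\le r$. By~\eqref{eq:large} and Lemma~\ref{lem:box}, $A$ contains a product of $k$ sets of size $r$. These sets are pairwise disjoint, because no point of $\Omega$ has two equal coordinates. Any points $x,y$ of the product satisfy $x\to y$. So $m$ points of the product, no two agreeing in any coordinate, form a closed chain.

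Now suppose that $m>r$. Take $R$ from Lemma~\ref{lem:connect}, and let $A'$ consist of the points of $A$ with no coordinate in $R$. As $n$ is large,~\eqref{eq:large} and~\eqref{eq:lines} give
\[|A\setminus A'|\le kn^{k-1/2}\le\gamma(\gamma n)^k\le\gamma|A|\le\gamma n\,s(A)\,.\]
Hence $|A'|>m\,s(A)\ge m\,s(A')$. By Lemma~\ref{lem:path}, $A'$ contains a chain of at least $m$ points; let $x^1,\dots,x^{m-r}$ be the first $m-r$ of them. Lemma~\ref{lem:connect}, with $a=x^{m-r}$ and $b=x^1$, gives a chain $y^1,\dots,y^r$ with coordinates in $R$ such that
\[x^1\to\dots\to x^{m-r}\to y^1\to\dots\to y^r\to x^1\,.\]
The points $x^i$ have no coordinates in $R$, so this is a closed chain of $m$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis forces $\alpha+\delta\le1$. Thus for $n\ge2k/\delta$ and $\ell\le\alpha n$ we have
\[e(G)\ge\frac{(\alpha+\delta)(n-k+1)}{k}\binom n{k-1}\ge\frac{\ell+\delta n/2}{k}\,|\partial G|\,,\]
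and we apply Theorem~\ref{thm:shadow} with $\delta/2$ in place of $\delta$.
\end{proof}

\section{Proof of the Path Lemma}\label{sec:path}

We read the vertices in a random order and append each one to the path if we can. The point is that the end of the path stays uniformly distributed.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Put $q=n-k+1$. A \emph{state} consists of a line $\lambda$ that meets $A$, and a list $(w_1,\dots,w_q)$, in some order, of the vertices other than the $k-1$ fixed coordinates of $\lambda$. For $1\le t\le q$, \emph{step $t$} acts on a state as follows. Say $\lambda$ is an $i$-line, and let $x$ be its point with $x_i=w_t$.
\begin{itemize}
\item If $x\notin A$, nothing changes.
\item If $x\in A$, we say that the step \emph{hits $x$ in direction $i$}. We replace $\lambda$ by the $(i+1)$-line through $x$, and we replace $w_t$ by $x_{i+1}$.
\end{itemize}
The result is again a state. In both cases, inserting the $t$th entry of the new list into the free coordinate of the new line gives the same point $x$. So the new state determines $x$, hence whether there was a hit, and hence the old state. Therefore step $t$ permutes the set of states.

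Choose a state uniformly at random and perform steps $1,\dots,q$ in turn. The state is uniformly distributed before each step, so before step $t$ the pair $(\lambda,w_t)$ is uniform among its $q\,s(A)$ possible values. Exactly $|A|$ of these values give a hit in direction $k$. The expected number of hits in direction $k$ is therefore $|A|/s(A)$. Fix an initial state that gives at least this many, and let $x^1,x^2,\dots$ be the points hit in direction $k$, in order.

After $x^j$ is hit, the next $k$ hits have directions $1,\dots,k$. They replace the coordinates of $x^j$ one at a time and end at $x^{j+1}$, so $x^j\to x^{j+1}$. No step before step $t$ alters position $t$ of the list, so a hit at step $t$ inserts the $t$th entry of the initial list. The inserted vertices are thus distinct from each other and from the fixed coordinates of the initial line. Hence $x^1,x^2,\dots$ is a chain.
\end{proof}

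\section{Finding and using expanders}\label{sec:connect}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Put $c=m+\gamma n$, and for $X\subseteq\Omega$ let
\[\Phi(X)=|X|-c\,s(X)-\gamma|X|^2/n^k\,.\]
By the hypothesis and~\eqref{eq:lines} we have $\Phi(\Omega)\ge\gamma n\,s(\Omega)-\gamma|\Omega|>0$. Let $A\subseteq\Omega$ be minimal under inclusion with $\Phi(A)>0$. Then $A$ is non-empty and $|A|>c\,s(A)$.

Suppose that a line contains exactly $d\ge1$ points of $A$. Deleting them leaves a set $X$ with $s(X)\le s(A)-1$. So $0\ge\Phi(X)\ge\Phi(A)-d+c$, whence $d>c\ge\gamma n$. This proves~\ref{exp:deg}.

In~\ref{exp:cut} we may assume that $Y$ and $Z$ are non-empty. They are then disjoint proper subsets of $A$, so $\Phi(Y),\Phi(Z)\le0$. Since $s(A)\ge s(Y)+s(Z)$ and $|A|^2\ge(|Y|+|Z|)^2$, we get
\[0<\Phi(A)-\Phi(Y)-\Phi(Z)\le|A\setminus(Y\cup Z)|-2\gamma|Y||Z|/n^k\,.\qedhere\]
\end{proof}

For the Connecting Lemma we work backwards from $b$, recording the points from which $b$ can be reached with many options at every move. These sets are almost nested, and expansion makes them grow until they fill $A$.

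\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Set
\[\beta=\tfrac12(\gamma/2)^k,\qquad\xi=\tfrac12\gamma\beta^2,\qquad r=\lceil1/\xi\rceil+2,\qquad L=kr,\qquad\eta=\xi/L\,,\]
and note that $\xi\le\beta$ and $\eta\le\gamma/2$. For each $b\in A$ define $X_L=\{x\in A:x\to b\}$ and then, for $j=L,L-1,\dots,1$,
\[X_{j-1}=\{x\in A:\text{the $j$-line through $x$ contains at least $\eta n$ points of $X_j$}\}\,.\]

\begin{claim}\label{clm:all}
For every $b\in A$ we have $X_0=A$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. If $x\in A\setminus X_{j-1}$, then by~\ref{exp:deg} the $j$-line through $x$ contains at least $(\gamma-\eta)n\ge\gamma n/2$ points of $A\setminus X_j$. Starting from a point of $A\setminus X_0$ and using this for $j=1,\dots,k$, we reach at least $(\gamma n/2)^k$ different points of $A\setminus X_k$. Together with~\eqref{eq:large} this gives
\begin{equation}\label{eq:ends}
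|A\setminus X_k|\ge2\beta n^k\qquad\text{and}\qquad|X_L|\ge2\beta n^k\,.
\end{equation}

Let $D=\bigcup_{j=1}^L(X_j\setminus X_{j-1})$. Each of the $n^{k-1}$ $j$-lines contains fewer than $\eta n$ points of $X_j\setminus X_{j-1}$, so $|D|\le L\eta n^k=\xi n^k$. Outside $D$ our sets are nested:
\begin{equation}\label{eq:nested}
X_0\setminus D\supseteq X_1\setminus D\supseteq\dots\supseteq X_L\setminus D\,.
\end{equation}

For $1\le t\le r-1$, consider the $k$ sets $X_{kt},\dots,X_{kt+k-1}$. Let $Y_t$, $Z_t$ and $W_t$ consist of the points of $A$ lying in all of them, in none of them, and in some but not all of them, respectively. Whether a point of $A$ belongs to $X_{kt+i-1}$ depends only on the $i$-line through it. So no line meets both $Y_t$ and $Z_t$. By~\eqref{eq:nested} we have $Y_t\supseteq X_L\setminus D$ and $Z_t\supseteq(A\setminus X_k)\setminus D$, so~\eqref{eq:ends} gives $|Y_t|,|Z_t|\ge\beta n^k$. Now~\ref{exp:cut} yields $|W_t|\ge\gamma\beta^2n^k=2\xi n^k$, and hence $|W_t\setminus D|\ge\xi n^k$.

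By~\eqref{eq:nested}, the $r-1$ sets $W_t\setminus D$ are pairwise disjoint. Together they contain at least $(r-1)\xi n^k>n^k$ points, which is impossible.
\end{proof}

We next choose $R$. For $b\in A$, $1\le j\le L$ and $x\in X_{j-1}$, let $N(b,j,x)$ be the set of vertices $v$ such that replacing the $j$th coordinate of $x$ by $v$ gives a point of $X_j$. There are at most $Ln^{2k}$ of these sets, and each has size at least $\eta n$. Let $R$ consist of $\lfloor\sqrt n\rfloor$ vertices sampled independently and uniformly, with repetition allowed. If $R$ has fewer than $L$ vertices in one of these sets $N$, then $R$ misses $N\setminus U$ for some $L$-set $U\subseteq V$. For large $n$ we have $|N\setminus U|\ge\eta n/2$, so the probability that this happens for some $N$ and $U$ is at most
\[Ln^{2k}\cdot n^L\cdot(1-\eta/2)^{\lfloor\sqrt n\rfloor}<1\,.\]
We may therefore fix $R$ containing at least $L$ vertices of every set $N(b,j,x)$.

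Finally, let $a,b\in A$. By Claim~\ref{clm:all} the point $z^0=a$ lies in $X_0$. For $j=1,\dots,L$ in turn, form $z^j\in X_j$ by replacing the $j$th coordinate of $z^{j-1}$ with a vertex of $R\cap N(b,j,z^{j-1})$ that we have not chosen before. Then
\[a\to z^k\to z^{2k}\to\dots\to z^{rk}\to b\,,\]
where the last arrow holds because $z^{rk}\in X_L$. The coordinates of $z^k,z^{2k},\dots,z^{rk}$ are the $L$ distinct vertices we chose from $R$, so these points form the required chain.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{The size of $n_*$.}
In our proof $r=O_k(\delta^{-2k-1})$. Apart from Lemma~\ref{lem:box}, every step works once $n$ exceeds a polynomial in $1/\delta$, so a polynomial bound suffices for all lengths $\ell>kr$. The proof of Lemma~\ref{lem:box} needs only $\log n\ge C_kr^{k-1}\log(2/\rho)$ for a constant $C_k$. Hence for fixed $k$ we may take $n_*$ to be exponential in a power of $1/\delta$.

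\smallskip
\noindent\textbf{The error term.}
Janzer~\cite{Janzer} constructed $k$-graphs with at least a constant times $n^{k-1}\log n/\log\log n$ edges and no tight cycle of length greater than $k$. So the term $\delta n$ in Theorem~\ref{thm:shadow} cannot be replaced by a constant, in contrast with the case of paths.

\smallskip
\noindent\textbf{Partite hypergraphs.}
The paper~\cite{ABCM} also contains a codegree theorem for $k$-partite $k$-graphs. We do not reprove that theorem, nor the Regular Slice Lemma. The partite theorem calls for longer paths than the ratio $|A|/s(A)$ guarantees.

\appendix

\section{Proof of Lemma~\ref{lem:box}}

We use induction on $k$, the case $k=1$ being clear. Let $B\subseteq V^k$ have size at least $\rho n^k$, and for $x\in V^{k-1}$ put $N(x)=\{v:(x,v)\in B\}$. At least $\rho n^{k-1}/2$ tuples $x$ have $|N(x)|\ge\rho n/2$. If $n\ge4r/\rho$, then for each such $x$ a uniformly random $r$-subset of $V$ lies in $N(x)$ with probability at least $(\rho/4)^r$. So some $r$-set $T_k$ lies in $N(x)$ for at least $(\rho/4)^{r+1}n^{k-1}$ tuples $x$. By induction these tuples contain a product $T_1\times\dots\times T_{k-1}$ of $r$-sets, and then $T_1\times\dots\times T_k\subseteq B$.\qed

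\end{document}
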